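\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Failure of the sharp blow up estimate and precise asymptotic behavior of singular positive solutions to supercritical Lane--Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
$$(-\Delta)^\sg u=u^p\qquad\text{in } B_1\setminus\{0\}\subset\R^n$$
for supercritical $p$. The known descriptions of the singularity rest on the estimate $u\le C|x|^{-2\sg/(p-1)}$. We prove that this estimate is false in general. For every order $\sg$, if $p$ is above the Joseph--Lundgren threshold of dimension $n-1$, there are axially symmetric solutions which blow up faster than any prescribed power of $1/|x|$, and we find their exact rates. For $\sg=1$ the threshold is sharp in this class. If $\frac{n+1}{n-3}<p<p_{JL}(n-1)$, every axially symmetric solution obeys the estimate, and at a non-removable singularity it is asymptotic to a homogeneous solution. The construction uses a Riesz potential with a Taylor polynomial removed from its kernel. The classification uses a one-parameter family of monotonicity formulas.
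\end{abstract}

\section{Introduction and Main Results}

Let $n\ge3$ and let $u$ be a positive solution of the Lane--Emden equation
\begin{equation}\label{LE}
-\Delta u=u^p\qquad\text{in } B_1\setminus\{0\}.
\end{equation}
For $\frac{n}{n-2}<p<\frac{n+2}{n-2}$, a theorem of Gidas and Spruck \cite{GS} says that a non-removable singularity has the size dictated by scaling: $|x|^{2/(p-1)}u(x)$ tends to an explicit positive constant. The main step is the blow up estimate
\begin{equation}\label{est}
u(x)\le C|x|^{-2/(p-1)}\qquad\text{near } x=0.
\end{equation}
Caffarelli, Gidas and Spruck \cite{CGS} proved \eqref{est} for $p=\frac{n+2}{n-2}$. For $p>\frac{n+2}{n-2}$, Bidaut-V\'eron and V\'eron \cite{BV} determined the asymptotic behavior of those solutions which are \emph{assumed} to satisfy \eqref{est}. An upper bound is also assumed in the recent supercritical results of Xu and Yang \cite{XY}.

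The fractional equation
\begin{equation}\label{FLE}
(-\Delta)^\sg u=u^p\qquad\text{in } B_1\setminus\{0\}
\end{equation}
has a parallel theory. For $0<\sg<1$, the estimate $u\le C|x|^{-2\sg/(p-1)}$ was proved at the critical exponent by Caffarelli, Jin, Sire and Xiong \cite{CJSX}; see \cite{Bo,JLX} for the classification when $\sg=\frac12$. Yang and Zou \cite{YZ} obtained sharp blow up estimates for $p<\frac{n+2\sg}{n-2\sg}$, allowing a Hardy--H\'enon weight, and derived precise asymptotics from them by a monotonicity formula.

This leaves the question whether an isolated singularity of a positive solution always obeys the scaling bound. At the critical exponent the bound can be destroyed by a variable coefficient \cite{TZ} or by a curved metric \cite{HJ}. To our knowledge, no solution of \eqref{LE} or \eqref{FLE} itself was known to violate it. We construct such solutions, and for $\sg=1$ we locate the exponent at which axially symmetric ones appear.

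Write $N=n-1$, $x=(x',z)\in\R^N\times\R$ and $r=|x'|$. A function is \emph{axially symmetric} if it depends only on $(r,z)$. For $0<\sg<N/2$ and $p>1$, set
$$
\beta=\frac{2\sg}{p-1},\qquad \tau_*=\frac{N-2\sg}{2},\qquad
\lambda(\tau)=2^{2\sg}\frac{\Gamma(\frac{\tau+2\sg}{2})\Gamma(\frac{N-\tau}{2})}{\Gamma(\frac{\tau}{2})\Gamma(\frac{N-2\sg-\tau}{2})}.
$$
If $\beta<\tau_*$, that is $p>\frac{N+2\sg}{N-2\sg}$, the cylindrical function
$$U(x)=\lambda(\beta)^{1/(p-1)}r^{-\beta}$$
solves $(-\Delta)^\sg U=U^p$ and is singular on the whole $z$-axis. The Joseph--Lundgren condition in dimension $N$ (see \cite{JL,DDW}) is
\begin{equation}\label{JL}
\beta<\tau_*\qquad\text{and}\qquad p\lambda(\beta)<\lambda(\tau_*).
\end{equation}
For fixed $\sg$ and $p$ it holds in all large dimensions. For $\sg=1$ we have $\lambda(\tau)=\tau(N-2-\tau)$, and \eqref{JL} means $p>p_{JL}(N)$, where
$$
p_{JL}(N)=1+\frac{4}{N-4-2\sqrt{N-1}}\quad\text{if } N\ge11,\qquad p_{JL}(N)=\infty\quad\text{if } N\le10.
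$$
Under \eqref{JL}, let $\gamma\in(\beta,\tau_*)$ be the root of $\lambda(\gamma)=p\lambda(\beta)$. As usual, $\mathcal L_\sg(\R^n)$ consists of the functions with $(1+|x|)^{-n-2\sg}u\in L^1(\R^n)$.

\begin{theorem}\label{T1}
Assume $0<\sg<\frac{n-1}{2}$ and \eqref{JL}. For every even integer $k>\gamma$, equation \eqref{FLE} has an axially symmetric solution $u\in C^\infty(B_1\setminus\{0\})\cap\mathcal L_\sg(\R^n)$, positive in $\R^n$, such that
\begin{equation}\label{rate}
\lim_{z\to0}|z|^{\frac{k\beta}{\gamma-\beta}}\,u(0,z)\in(0,\infty).
\end{equation}
In particular $|x|^{2\sg/(p-1)}u(x)$ is unbounded near $0$. Moreover, as $x\to0$ we have $u\le(1+o(1))U$, and $u/U\to1$ in every cone $\{r\ge c|x|\}$ with $c>0$.
\end{theorem}

For example, for $-\Delta u=u^3$ in dimension $14$ the scaling rate is $|x|^{-1}$, and we obtain the rates $|z|^{-j/2}$ for all integers $j\ge3$. By Hardy's inequality in $x'$, the solutions of Theorem \ref{T1} are stable near the origin.

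The second theorem shows that this phenomenon disappears below the threshold. It assumes no upper bound, no energy bound and no stability.

\begin{theorem}\label{T2}
Assume $n\ge4$ and $\frac{n+1}{n-3}<p<p_{JL}(n-1)$. Let $u\in C^2(B_1\setminus\{0\})$ be a positive axially symmetric solution of \eqref{LE} whose singularity is not removable. Then there are $C_1,C_2>0$ such that
$$C_1|x|^{-2/(p-1)}\le u(x)\le C_2|x|^{-2/(p-1)}\qquad\text{in } B_{1/2}\setminus\{0\}.$$
Moreover, as $\rho\to0$, $\rho^{2/(p-1)}u(\rho\,\cdot)$ converges in $C^2(\mathbb S^{n-1})$ to a positive solution of
\begin{equation}\label{sph}
-\Delta_{\mathbb S^{n-1}}\varphi+\beta(n-2-\beta)\varphi=\varphi^p .
\end{equation}
\end{theorem}

\begin{corollary}
Let $n\ge4$, $p>\frac{n+1}{n-3}$ and $p\ne p_{JL}(n-1)$. Then \eqref{est} holds for all positive axially symmetric solutions of \eqref{LE} if and only if $p<p_{JL}(n-1)$. In particular, for $4\le n\le11$ it holds for every $p>\frac{n+1}{n-3}$.
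\end{corollary}

\begin{remark}\rm
In exactly the range of Theorem \ref{T2}, Dancer, Guo and Wei \cite{DGW} found infinitely many axially symmetric solutions of \eqref{sph}, with unbounded maxima. So $C_2$ must depend on $u$. The usual blow up argument cannot give Theorem \ref{T2}, since the possible limits do exist: they are $U$ and the bounded positive solutions $W(x')$ in $\R^{n-1}$. The solutions $W(x')$ also show that the analogous statement at infinity is false.
\end{remark}

\begin{remark}\rm
We do not treat $p\le\frac{n+1}{n-3}$ or the borderline $p=p_{JL}(n-1)$. We do not know whether Theorem \ref{T2} holds without symmetry, or for $\sg\ne1$.
\end{remark}

The two theorems are an elliptic counterpart of a dichotomy for radial solutions of $u_t=\Delta u+u^p$. There, type II blow up exists above $p_{JL}(n)$ by Herrero and Vel\'azquez \cite{HV}, and is excluded in the supercritical range below it by Matano and Merle \cite{MM}. Their zero number argument is not available here.

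The solutions of Theorem \ref{T1} are close to $U$ away from the axis, and at height $z$ the singularity of $U$ is smoothed at the scale $|z|^{k/(\gamma-\beta)}$. We take this picture from Sz\'ekelyhidi's minimal hypersurfaces with cylindrical tangent cones \cite{Sz}; see also the anisotropic blow up of Collot, Merle and Rapha\"el \cite{CMR}. Working modulo slowly decaying modes goes back to \cite{CHS}, and adjusting a jet by exterior data is an idea of \cite{DSV}. Our argument needs no approximate solution near the axis and no extension problem, which is why it covers all orders.

For Theorem \ref{T2}, the main task is to show that $U$ cannot be the tangent cone at an isolated singularity. Below $p_{JL}(n-1)$, perturbations of $U$ oscillate in $\log r$. A Pohozaev identity transverse to the axis turns this oscillation into a sign for the nonlinear terms, which are not small near the axis. This yields a monotonicity formula of Carleman type for each decay rate $m$. Doubling $m$ repeatedly forces $u\equiv U$ near the origin, which is absurd.

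Section 2 collects preliminary facts. Theorem \ref{T2} is proved in Section 3. In Section 4 we construct the solutions of Theorem \ref{T1}, and in Section 5 we show that their singularity is isolated and prove \eqref{rate}.

\section{Preliminaries}

Throughout, $\vr=r/|x|$. Let $If(x)=\int G(x,y)f(y)\,dy$, with $G(x,y)=c_{n,\sg}|x-y|^{2\sg-n}$, be the Riesz potential inverting $(-\Delta)^\sg$. Integrating $G$ in the last variable gives the Riesz kernel of $\R^N$. Hence the classical formula for powers reads
\begin{equation}\label{pow}
I(r^{-\tau-2\sg})=\lambda(\tau)^{-1}r^{-\tau},\qquad 0<\tau<N-2\sg .
\end{equation}
By \eqref{pow}, $1/\lambda$ is strictly convex. It is symmetric about $\tau_*$, so $\lambda$ increases strictly on $(0,\tau_*]$. If $\beta<\tau_*$, then $U=I(U^p)$. Under \eqref{JL}, put
$$V=pU^{p-1}=\lambda(\gamma)r^{-2\sg},\qquad\kappa=\gamma-\beta>0.$$
Then $I(Vr^{-\gamma})=r^{-\gamma}$, and
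\begin{equation}\label{contr}
I(Vr^{-\tau})=q_\tau r^{-\tau}\quad\text{with } q_\tau=\frac{\lambda(\gamma)}{\lambda(\tau)}<1,\qquad \gamma<\tau\le\tau_*.
\end{equation}

The next two lemmas concern $\sg=1$.

\begin{lemma}\label{apriori}
If $u$ is a positive axially symmetric solution of \eqref{LE}, then $|\nabla^ju|\le C_jr^{-\beta-j}$ in $B_{1/2}\cap\{r>0\}$ for all $j\ge0$, where $C_j=C_j(n,p)$.
\end{lemma}

\begin{proof}
Consider the disc of radius $r_0/2$ about $(r_0,z_0)$ in the $(r,z)$-plane. After rescaling it to unit size, $r_0^\beta u$ solves a planar equation $-\Delta v-a\cdot\nabla v=v^p$, where $a$ is a fixed smooth vector field. If $v$ had no universal bound at the center, the doubling lemma of \cite{PQS} and a further rescaling would give a positive solution of $-\Delta v=v^p$ in $\R^2$. This is impossible, because positive superharmonic functions in the plane are constant. The derivative bounds follow from the Harnack inequality and Schauder estimates.
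\end{proof}

We quote two known results.

\begin{lemma}\label{known}
Let $n\ge3$ and $p>\frac{n+2}{n-2}$.
\begin{itemize}
\item[(1)] {\rm(Pacard \cite{Pa}; see also \cite{WW}.)} There is $\ep_0>0$ with the following property. If $u\ge0$ is a classical solution of $-\Delta u=u^p$ in $B_\rho(x_0)$ and $\rho^{2\beta+2-n}\int_{B_\rho(x_0)}(|\nabla u|^2+u^{p+1})\le\ep_0$, then $u\le C\rho^{-\beta}$ in $B_{\rho/4}(x_0)$.
\item[(2)] {\rm(Bidaut-V\'eron and V\'eron \cite{BV}, using Simon \cite{Si}.)} If a positive solution of \eqref{LE} satisfies \eqref{est}, then $\rho^\beta u(\rho\,\cdot)$ converges in $C^2(\mathbb S^{n-1})$ to a nonnegative solution $\varphi$ of \eqref{sph}. If $\varphi\equiv0$, the singularity is removable.
\end{itemize}
\end{lemma}

\section{Classification of Axially Symmetric Singularities}

In this section $\sg=1$, and $p$ and $u$ are as in Theorem \ref{T2}. The constants $c,C>0$ depend only on $n$ and $p$. The assumption on $p$ says that
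$$\delta:=\tau_*-\beta>0\qquad\text{and}\qquad\omega^2:=p\lambda(\beta)-\tau_*^2>0.$$
Put $b=1+2\delta$ and $b_0=\delta(\delta+1)$. We use the coordinates
$$|x|=e^{-t},\qquad z/|x|=\tanh s,\qquad \vr=1/\cosh s,$$
with $s\in\R$ and $t\ge1$. Write $u=U(1+h)$. Then $r^2(h_{rr}+h_{zz})+b\,rh_r+g(h)=0$, where $g(h)=\lambda(\beta)\big((1+h)^p-1-h\big)$. In the new coordinates this is
\begin{equation}\label{heq}
h_{ss}-2\delta\tanh s\,h_s+\vr^2(h_{tt}-bh_t)+g(h)=0 .
\end{equation}
By Lemma \ref{apriori},
\begin{equation}\label{hb}
h\ge-1,\qquad|\partial_s^i\partial_t^jh|\le C_{ij}\vr^{-j}.
\end{equation}
Let $R(h)=g(h)-g'(0)h$ and $\mathcal R(h)=\int_0^hR$. On the range of $h$ we have $|R'|\le C$, $|R|\le Ch^2$ and $|\mathcal R|\le C|h|^3$. Since $g'(0)-\delta^2=\omega^2$, the function $w=\vr^\delta h$ satisfies
\begin{equation}\label{weq}
w_{ss}+\omega^2w+\vr^2(w_{tt}-bw_t+b_0w)+\vr^\delta R(h)=0 .
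\end{equation}
Because $u$ is smooth across the axis away from $0$, all derivatives of $w$ are $O(\vr^\delta)$ locally uniformly in $t$. This justifies the integrations by parts below. Everything up to Proposition \ref{mono} applies equally to $t$-independent solutions of \eqref{heq}--\eqref{hb}.

Integrals without limits are taken over $s\in\R$. Set $\la f_1,f_2\ra=\int\vr^2f_1f_2$, with norm $\|\cdot\|$, and define
\begin{gather*}
E(t)=\int\Big[\tfrac12w_s^2-\tfrac12(\omega^2+b_0\vr^2)w^2-\vr^{2\delta}\mathcal R(h)\Big]-\tfrac12\|w_t\|^2,\\
Z=\vr^{2\delta}\big(hR(h)-2\mathcal R(h)\big),\qquad Q(t)=\|w\|^2+\|w_s\|^2+\|w_t\|^2,\qquad Y(t)=\|\vr w_{tt}\|^2 .
\end{gather*}
By \eqref{hb}, the quantities $|E|$, $Q$ and $Y$ are at most $C$.

\begin{lemma}\label{ident}
We have
\begin{align}
E'&=-b\|w_t\|^2,\label{i1}\\
2E&=(\partial_t-b)\la w,w_t\ra-2\|w_t\|^2+\int Z.\label{i2}
\end{align}
For every smooth function $\xi(s)$ with $\xi$ and $\xi'$ bounded,
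\begin{equation}\label{i3}
\delta\int Z=(\partial_t-b)\la\xi w_s,w_t\ra-\frac12\int\xi'(w_s^2+\omega^2w^2)+\frac12\int(\vr^2\xi)'(w_t^2-b_0w^2)+\mathcal E,
\end{equation}
where $\mathcal E=\int\big[\delta(1-\xi\tanh s)Z-\xi'\vr^{2\delta}\mathcal R(h)\big]$.
\end{lemma}

\begin{proof}
Multiply \eqref{weq} by $w_t$, $w$ and $\xi w_s$ in turn, and integrate in $s$. In the last case use $w_s=\vr^\delta(h_s-\delta h\tanh s)$, which gives
$$\int\xi w_s\vr^\delta R(h)=-\int\xi'\vr^{2\delta}\mathcal R(h)-\delta\int\xi Z\tanh s.\qedhere$$
\end{proof}

The next lemma shows that $w$ does not concentrate at the axis, although $h$ need not be small there.

\begin{lemma}\label{noncon}
For every $t$ we have $\int\vr w^2\le C(Q+Y)$.
\end{lemma}

\begin{proof}
Let $H=w_s^2+\omega^2w^2$ and $F=\vr^2(w_{tt}-bw_t+b_0w)$, so that $\int F^2\le C(Q+Y)$. By \eqref{weq}, $|H_s|\le2|w_s|(|F|+C|h||w|)$. Hence there is $h_0=h_0(n,p)>0$ such that
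$$H_s\le\tfrac12H+CF^2\qquad\text{wherever } |h|\le h_0.$$
Pick $s_1\in[0,1]$ with $H(s_1)\le CQ$, and let $s_2=\inf\{s\ge s_1:|h|\ge h_0\}\le\infty$. Gronwall's inequality gives $H\le Ce^{s/2}(Q+Y)$ on $[s_1,s_2]$. For $s\ge s_2$, the boundedness of $h$ gives
$$w(s)^2\le C\vr(s_2)^{2\delta}\le Ch_0^{-2}w(s_2)^2 .$$
Thus $w^2\le Ce^{s/2}(Q+Y)$ for all $s\ge1$. The half-line $s\le-1$ is treated in the same way, and $\vr\le2e^{-|s|}$.
\end{proof}

We can now prove the monotonicity formulas.

\begin{proposition}\label{mono}
There is $M_0=M_0(n,p)\ge1$ with the following property. For every $M\ge M_0$ there is a function
$$\Xi(t,m)=E(t)+m\Xi_1(t)+m^2\Xi_2(t),\qquad|\Xi_1|+|\Xi_2|\le C(Q+Y),$$
such that
\begin{equation}\label{Lyap}
\partial_t\Xi+2m\Xi\le-c\,mM^{-6}(Q+Y)\qquad\text{for } 0\le m\le M
\end{equation}
at every $t$ for which $\sup_s\vr|h(s,t)|\le M^{-9}$.
\end{proposition}

\begin{proof}
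\emph{Step 1. An identity.} Let $\zeta=w_t+mw$ and $\Lambda=m^2+bm+b_0$. By \eqref{i1} and \eqref{i2},
$$(\partial_t+2m)\Big[E-m\la w,w_t\ra-\frac m2(b+2m)\|w\|^2\Big]=-(b+2m)\|\zeta\|^2+m\int Z.$$
Let $\Xi_0$ be the expression in brackets minus $\frac m\delta\la\xi w_s,w_t\ra$. We insert \eqref{i3}, substitute $w_t=\zeta-mw$, and integrate the term containing $ww_s$ by parts. The result is
\begin{equation}\label{Xi0}
(\partial_t+2m)\Xi_0=-(b+2m)\|\zeta\|^2+\frac m\delta\Big(-\frac12\mathcal Q+\mathcal X+\mathcal E\Big),
\end{equation}
where
\begin{align*}
\mathcal Q&=\int\Big[\xi'w_s^2+\big(\omega^2\xi'+\Lambda(\vr^2\xi)'\big)w^2\Big],\\
\mathcal X&=\int(\vr^2\xi)'\big(\tfrac12\zeta^2-m\zeta w\big)-(b+2m)\la\xi w_s,\zeta\ra .
\end{align*}

\emph{Step 2. The choice of $\xi$.} Let $K=K_0M$, with $K_0=K_0(n,p)\ge1$ large. Put $a=1+K^2\vr^2$ and $\xi=a^{-1}\tanh s$. Then
$$\xi'=\frac{\vr^2}{a}+\frac{2K^2\vr^2\tanh^2s}{a^2},\qquad(\vr^2\xi)'=\frac{\vr^4}{a}-\frac{2\vr^2\tanh^2s}{a^2}=\frac{\vr^2-\xi'}{K^2}.$$
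Consequently
\begin{gather*}
\frac{\vr^2}{2K^2}\le\xi'\le3K^2\vr^2,\qquad0\le1-\xi\tanh s\le2K^2\vr^2,\\
\vr^2\xi^2\le\frac{\xi'}{K^2},\qquad\vr^{-2}\big|(\vr^2\xi)'\big|^2\le\frac{2\xi'}{K^2}.
\end{gather*}
Let $\mathcal D=\int\xi'(w_s^2+w^2)$. For $K_0$ large we have $\Lambda/K^2\le\omega^2/2$, and so
$$\omega^2\xi'+\Lambda(\vr^2\xi)'=\Big(\omega^2-\frac{\Lambda}{K^2}\Big)\xi'+\frac{\Lambda}{K^2}\vr^2\ge\frac{\omega^2}{2}\xi' .$$
Therefore $\mathcal Q\ge c\mathcal D$. This is where $\omega^2>0$ is decisive. By the Cauchy--Schwarz inequality, for $K_0$ large,
$$\mathcal X\le\frac{\|\zeta\|^2}{2K^2}+\frac{CM}{K}\|\zeta\|\,\mathcal D^{1/2}\le\delta\|\zeta\|^2+\frac14\mathcal Q .$$
We fix such a $K_0$. Since $\|w\|^2+\|w_s\|^2\le CM^2\mathcal D$ and $\|w_t\|\le\|\zeta\|+M\|w\|$, we have $Q\le CM^4(\|\zeta\|^2+\mathcal D)$. The hypothesis on $h$ and Lemma \ref{noncon} give
$$|\mathcal E|\le CM^2\int\vr^2|h|w^2\le CM^{-7}(Q+Y).$$
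Hence \eqref{Xi0} implies
\begin{equation}\label{Xi0b}
(\partial_t+2m)\Xi_0\le-c\,mM^{-4}Q+CmM^{-7}(Q+Y).
\end{equation}

\emph{Step 3. Control of $Y$.} The function $q=w_t$ satisfies $|q_{ss}+\vr^2(q_{tt}-bq_t)|\le C|q|$. Let $\mathcal P=\int\vr^4qq_t$, so that $|\mathcal P|\le(QY)^{1/2}$. We have
$$-\int\vr^2qq_{ss}=\|q_s\|^2-\frac12\int(\vr^2)''q^2\ge-CQ.$$
It follows that
$$(\partial_t+2m)\mathcal P\ge Y+(b+2m)\mathcal P-CQ\ge\tfrac12Y-CM^2Q .$$
Set $\Xi=\Xi_0-c_1mM^{-6}\mathcal P$, with $c_1=c_1(n,p)>0$ small. Together with \eqref{Xi0b}, this gives \eqref{Lyap} when $M_0$ is large. The bounds on $\Xi_1$ and $\Xi_2$ follow from $|\xi|\le1$.
\end{proof}

Let $\Omega$ be the set of limit points of $h(\cdot,t)$, as $t\to\infty$, in the norm $\sup_s\vr|\cdot|$. By \eqref{hb}, it is nonempty, compact and connected. Since $E$ is bounded, \eqref{i1} gives $\int_1^\infty\|w_t\|^2dt<\infty$. By \eqref{hb} again, $h_t$ and $h_{tt}$ tend to $0$ locally uniformly in $s$. So every $\bar h\in\Omega$ is a $t$-independent solution of \eqref{heq}--\eqref{hb}. By dominated convergence, its energy equals $\lim_{t\to\infty}E(t)$.

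\begin{proposition}\label{nocyl}
The function $0$ does not belong to $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $0\in\Omega$. Then $E(t)\to0$, and all elements of $\Omega$ have zero energy.

\emph{Step 1. $\Omega=\{0\}$.} Otherwise, by connectedness, $\Omega$ contains some $\bar h\not\equiv0$ with $\sup\vr|\bar h|\le M_0^{-9}$. Apply \eqref{Lyap} to $\bar h$, divide by $m$ and let $m\to0$. We find that $\bar h$ has negative energy, a contradiction.

\emph{Step 2. Exponential decay.} Let $\mathrm H(M,T)$ denote the statement that $\vr|h|\le M^{-9}$ for all $s\in\R$ and $t\ge T$. By Step 1, for each $M$ it holds for some $T$. We claim that, for $M\ge M_0$, $\mathrm H(M,T)$ implies
\begin{equation}\label{decay}
\int_T^\infty e^{2M(t-T)}Q(t)\,dt\le CM^7 .
\end{equation}
Let $m(t)=Me^{-\ep(t-T)}$ and $\chi(t)=\exp\big(2\int_T^tm\big)$. We have $m'=-\ep m$ and $|\partial_m\Xi|\le CM(Q+Y)$. So \eqref{Lyap} gives, for all small $\ep>0$,
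$$\frac{d}{dt}\big[\chi(t)\,\Xi(t,m(t))\big]\le-c\,M^{-6}m\chi Q .$$
The function $\chi$ is bounded, $\Xi(t,m(t))\to0$ as $t\to\infty$, and $\Xi(T,M)\le CM^2$. Hence $\int_T^\infty m\chi Q\,dt\le CM^8$. Letting $\ep\to0$ proves \eqref{decay}.

\emph{Step 3. If $M$ is large, depending only on $n$ and $p$, then $\mathrm H(M,T)$ implies $\mathrm H(2M,T+M^{-1/2})$.} Suppose that $\vr|h|>(2M)^{-9}$ at a point with $t\ge T+M^{-1/2}$. By \eqref{hb}, $\vr h$ is Lipschitz with constant $C$. So $\vr|h|\ge cM^{-9}$ on a square of side $cM^{-9}$ contained in $\{t\ge T+M^{-1/2}\}$. On this square $\vr\ge cM^{-9}$ as well, because $h$ is bounded. Thus $\vr^2w^2\ge cM^{-18-18\delta}$ there, and \eqref{decay} yields
$$c\,M^{-36-18\delta}e^{2\sqrt M}\le CM^7 .$$
This is false for large $M$.

\emph{Step 4. Conclusion.} Fix a large $M$ and a time $T$ for which $\mathrm H(M,T)$ holds. Iterating Step 3 and using $\sum_{j\ge0}2^{-j/2}<4$, we obtain $\mathrm H(2^jM,T+4M^{-1/2})$ for all $j$. Hence $h\equiv0$ for large $t$, that is, $u\equiv U$ near the origin. But $u$ is finite on the punctured axis and $U$ is not.
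\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
Let $\bar h\in\Omega$ and $e=\frac12\bar h'^2+\int_0^{\bar h}g$. Then $e$ is bounded and nonnegative, and $e'=2\delta\tanh s\,\bar h'^2$. So $\bar h'\in L^2(\R)$. By \eqref{hb}, $\bar h'$ and $\bar h''$ tend to $0$ as $s\to+\infty$, and hence $\bar h$ tends to a zero of $g$, namely $0$ or $-1$. If the limit is $0$, the nondecreasing function $e$ vanishes on $[0,\infty)$. Then $\bar h\equiv0$, contrary to Proposition \ref{nocyl}. The same reasoning applies as $s\to-\infty$. Therefore
\begin{equation}\label{ends}
\bar h\to-1\quad\text{and}\quad\bar h'\to0\qquad\text{as } |s|\to\infty .
\end{equation}

Suppose that \eqref{est} fails, so that $|x_j|^\beta u(x_j)\to\infty$ for some $x_j\to0$. By Lemma \ref{apriori}, we may assume that $x_j/|x_j|\to x_*\in\{\pm e_n\}$. Along a subsequence, $u_j=|x_j|^\beta u(|x_j|\,\cdot)$ converges in $C^1_{loc}(\{r>0\})$ to $\bar u=U(1+\bar h)$, with $\bar h\in\Omega$.

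By \eqref{ends}, $|\nabla\bar u|^2+\bar u^{p+1}=o(r^{-2\beta-2})$ as $x\to x_*$. Since $\delta>0$, we have $2\beta+2<N$, so $r^{-2\beta-2}$ is locally integrable. Hence, for some small $\rho$,
$$\rho^{2\beta+2-n}\int_{B_\rho(x_*)}\big(|\nabla\bar u|^2+\bar u^{p+1}\big)\,dx<\ep_0 .$$
By Lemma \ref{apriori} and dominated convergence, the same inequality holds for $u_j$ when $j$ is large. Lemma \ref{known}(1) then bounds $u_j(x_j/|x_j|)$, a contradiction.

So \eqref{est} holds. Lemma \ref{known}(2) gives a limit $\varphi\not\equiv0$, which is positive by the maximum principle. The two-sided bound follows. \hfill$\square$

\section{Construction of Singular Solutions}

From now on $0<\sg<N/2$, condition \eqref{JL} holds, and $k>\gamma$ is an even integer. Constants may depend on $n,\sg,p,k$. We look for $u$ in the form $U-\ep J-w$, where $J$ solves the linearized equation and $w$ is of higher order.

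\begin{lemma}\label{Jac}
There are $\eta_0>0$ and an axially symmetric function $J$ such that $J=I(VJ)$ off the axis, $\int_{|y|>1}|y|^{2\sg-n}V|J|\,dy<\infty$, and
$$J=r^{-\gamma}\big(P(x)+O(|x|^{k+1})\big)\qquad\text{in } B_1 .$$
Here $P$ is a homogeneous polynomial of degree $k$ with $P(0,z)=z^k$. Moreover, $J\ge\frac12r^{-\gamma}|x|^k$ in $B_1\cap\{\vr\le\eta_0\}$.
\end{lemma}

\begin{proof}
Let $\nu=\frac n2-\sg-\gamma>0$. Apply the Kelvin transform centered at $ae_n$ to the identity $r^{-\gamma}=I(Vr^{-\gamma})$. It shows that the positive function $J_a=r^{-\gamma}|e_n-x/a|^{-2\nu}$ satisfies $J_a=I(VJ_a)$. This identity also implies the required integrability for $J_a$. For $|x|<a$,
$$J_a=r^{-\gamma}\sum_{j\ge0}a^{-j}|x|^jC_j^{(\nu)}(z/|x|),$$
where $C_j^{(\nu)}$ are the Gegenbauer polynomials, and $C_k^{(\nu)}(\pm1)>0$. A Vandermonde determinant shows that some linear combination of $J_2,\dots,J_{k+2}$ has the stated expansion. To obtain the lower bound, replace $J$ by $\rho^{\gamma-k}J(\rho\,\cdot)$ with $\rho$ small.
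\end{proof}

Let $X_{d,\tau}$ be the Banach space of measurable functions on $\R^n$ with
$$\|w\|_{d,\tau}=\operatorname*{ess\,sup}|x|^{-d}\vr^\tau|w|<\infty .$$
For $\vartheta>0$ put
\begin{equation}\label{par}
\tau=\gamma+\vartheta\kappa,\qquad d=k-\gamma+\vartheta(k-\kappa),\qquad\text{so that}\qquad|x|^d\vr^{-\tau}=\frac{|x|^k}{r^\gamma}\Big(\frac{|x|^k}{r^\kappa}\Big)^{\vartheta}.
\end{equation}
Let $D=\lfloor k-\gamma\rfloor\ge0$. Fix $0<\vartheta_1<\vartheta_2<1$ so small that $\tau<\tau_*$ and $D<d<D+1$ for $\vartheta\in[\vartheta_1,\vartheta_2]$. Let $d_i,\tau_i$ be the values corresponding to $\vartheta_i$.

Let $G_D(x,y)$ be $G(x,y)$ minus its Taylor polynomial of degree $D$ in $x$ at $x=0$, and let $I_D$ be the operator with kernel $G_D$. Then
\begin{equation}\label{GD}
|G_D(x,y)|\le C|y|^{2\sg-n}\min\Big\{\frac{|x|^D}{|y|^D},\frac{|x|^{D+1}}{|y|^{D+1}}\Big\}\qquad\text{if } \frac{|x|}{|y|}\notin\Big(\frac12,2\Big).
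\end{equation}
Define $Tw=I_D(Vw)$. We call a measurable function $\chi$ \emph{$\eta$-admissible} if $0\le\chi\le1+\eta$ everywhere and $|\chi-1|\le\eta$ on $\{\vr\ge\eta\}$.

\begin{lemma}\label{lin}
There are $\vartheta\in(\vartheta_1,\vartheta_2)$, $\eta\in(0,\eta_0)$ and $C_0$ such that, with $d,\tau$ as in \eqref{par}, the operator $1-T$ is bounded and invertible on $X_{d,\tau}$, and
\begin{equation}\label{apr}
\|w\|_{d,\tau}\le C_0\|w-T(\chi w)\|_{d,\tau}
\end{equation}
for all $w\in X_{d,\tau}$ and all $\eta$-admissible $\chi$.
\end{lemma}

\begin{proof}
In Steps 1 and 2, $(d,\tau)$ ranges over the rectangle $[d_1,d_2]\times[\tau_1,\tau_*]$.

\emph{Step 1. Splitting $T$.} Multiply $G$ by a continuous cutoff in $|x-y|/|x|$, with values in $[0,1]$, equal to $1$ near $0$ and supported in $[0,\ep_1]$. Let $T_0$ be the corresponding part of $T$. By \eqref{contr}, its norm on $X_{d,\tau}$ is at most $(1+\ep_1)^{d+\tau}q_\tau$. For small $\ep_1$ this is less than $1$, uniformly on the rectangle.

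In this proof write $x=e^t\theta$ with $\theta\in\mathbb S^{n-1}$. By homogeneity,
$$(T-T_0)w(t,\theta)=\iint\mathsf k(t-t',\theta,\theta')\,\vr(\theta')^{-2\sg}w(t',\theta')\,d\theta'dt',$$
where $\mathsf k$ is continuous. By \eqref{GD}, $|\mathsf k(t,\cdot,\cdot)|\le C\min\{e^{Dt},e^{(D+1)t}\}$. Since $2\sg+\tau_*<N$, the function $\vr^{-2\sg-\tau_*}$ is integrable on $\mathbb S^{n-1}$. Hence
\begin{equation}\label{smooth}
\|(T-T_0)w\|_{d,0}\le C\|w\|_{d,\tau_*}.
\end{equation}

\emph{Step 2. Invertibility.} By the Stone--Weierstrass theorem, $\mathsf k$ can be approximated in the norm $\int(e^{-d_1t}+e^{-d_2t})\sup_{\theta,\theta'}|\cdot|\,dt$ by finite sums $\sum_{i=1}^la_i(t)b_i(\theta)c_i(\theta')$ of continuous functions, with $a_i$ compactly supported. Adding the approximation error to $T_0$, we get $T=T_1+\mathsf B\mathsf A$, where
$$(\mathsf Aw)_i=a_i*\int c_i\,\vr^{-2\sg}w(\cdot,\theta')\,d\theta',\qquad\mathsf Bf=\sum_ib_i(\theta)f_i(t).$$
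The operator $T_1$ has norm less than $1$ on all the spaces $X_{d,\tau}$, even after its kernel is replaced by its absolute value.

Now $1-T$ is invertible on $X_{d,\tau}$ provided that $1-\mathsf A(1-T_1)^{-1}\mathsf B$ is invertible on $e^{dt}L^\infty(\R)^l$. By the Neumann series, $\mathsf A(1-T_1)^{-1}\mathsf B$ is convolution with a matrix function $\mathsf a(t)$. This function does not depend on $(d,\tau)$, and $\int e^{-dt}|\mathsf a|\,dt<\infty$ for $d\in[d_1,d_2]$. The function
$$\zeta\mapsto\det\Big(1-\int e^{-\zeta t}\mathsf a(t)\,dt\Big)$$
is holomorphic for $d_1<\operatorname{Re}\zeta<d_2$ and tends to $1$ along vertical lines. So it has at most countably many zeros. Choose $\vartheta$ so that none of them has real part $d$. Wiener's lemma and Cramer's rule then invert the convolution operator. Thus, for $d,\tau$ as in \eqref{par}, $1-T$ is invertible on both $X_{d,\tau}$ and $X_{d,\tau_*}$.

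\emph{Step 3. Proof of \eqref{apr}.} Let $g=w-T(\chi w)$, so that $(1-T)w=g+T((\chi-1)w)$. Admissibility gives $\|(\chi-1)w\|_{d,\tau_*}\le(\eta+\eta^{\tau_*-\tau})\|w\|_{d,\tau}$. By Step 2,
$$\|w\|_{d,\tau_*}\le C\|g\|_{d,\tau}+C(\eta+\eta^{\tau_*-\tau})\|w\|_{d,\tau}.$$
On the other hand, \eqref{smooth} gives
$$\|w\|_{d,\tau}\le\|g\|_{d,\tau}+(1+\eta)\|T_0\|\,\|w\|_{d,\tau}+C\|w\|_{d,\tau_*}.$$
For small $\eta$ these two inequalities imply \eqref{apr}.
\end{proof}

We fix these $\vartheta,d,\tau,\eta$ and write $X=X_{d,\tau}$.

\begin{proposition}\label{exist}
There are $\ep,\rho_1>0$ and an axially symmetric function $S$ with $0\le S\le CU^p$ such that $u=IS$ has the following properties almost everywhere in $B_{\rho_1}$:
\begin{equation}\label{props}
S=u^p,\qquad|U-u-\ep J|\le C|x|^d\vr^{-\tau},\qquad u\le U\ \text{ where } \vr<\eta .
\end{equation}
\end{proposition}

\begin{proof}
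\emph{Step 1. A modified nonlinearity.} Let $\phi(s)=1-(1-s)_+^p$. Fix $s_0\in(0,1)$ such that $|\phi'/p-1|\le\eta$ on $[-s_0,s_0]$. Let $\tilde\phi$ be the $C^1$ function which equals $\phi$ on this interval and is affine on both sides of it. With $\mathcal K=B_1\cap\{\vr<\eta\}$, define
$$
F(x,v)=\begin{cases}U^p\phi(v_+/U),&x\in\mathcal K,\\ U^p\tilde\phi(v/U),&x\in B_1\setminus\mathcal K,\\ Vv,&x\notin B_1,\end{cases}
\qquad\Phi(w)=V^{-1}F(x,\ep J+w)-\ep J,
$$
where $0<\ep\le1$. Then $\Phi(w)-\Phi(\tilde w)=\chi\,(w-\tilde w)$ for some $\eta$-admissible $\chi$. We have $\Phi(0)=0$ outside $B_1$. Since $J\ge0$ in $\mathcal K$, we have $|\Phi(0)|\le CU(\ep|J|/U)^{1+\vartheta}$ in $B_1$. By \eqref{par}, $\|\Phi(0)\|_X\le C\ep$.

For $0\le a\le1$ consider the maps $w\mapsto w-T\big((1-a)w+a\Phi(w)\big)$ on $X$. By \eqref{apr}, they are injective and their inverses are $C_0$-Lipschitz. The map with $a=0$ is onto, and $\Phi-\mathrm{id}$ is $1$-Lipschitz. By the contraction principle, surjectivity passes from $a$ to $a'$ whenever $|a-a'|\,C_0\|T\|<1$. Hence $w\mapsto w-T\Phi(w)$ has a $C_0$-Lipschitz inverse $\mathcal S:X\to X$.

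\emph{Step 2. Removing the Taylor polynomial.} Let $\mathcal M$ be the finite-dimensional space spanned by the functions $y\mapsto\partial_x^\alpha G(0,y)$ with $|\alpha|\le D$. Fix a nonzero axially symmetric $\psi\ge0$ in $C_c^\infty(\{r>1\})$. The elements of $\mathcal M$ are analytic in $\R^n\setminus\{0\}$, so $\int\psi e_1e_2$ is a scalar product on $\mathcal M$. If $f$ is integrable against $\mathcal M$, there is therefore a unique $\Pi f\in\psi\mathcal M$ such that $f-\Pi f$ is orthogonal to $\mathcal M$. In particular,
\begin{equation}\label{mom}
I(f-\Pi f)=I_D(f-\Pi f).
\end{equation}

For $w\in X$ put $v=\ep J+w$ and
\begin{align*}
f_w&=F(x,v)\one_{B_1}-\ep VJ=V\Phi(w)-Vv\one_{B_1^c},\\
g(w)&=-\one_{B_{\rho_0}}I_D\big(Vv\one_{B_1^c}+\Pi f_w\big),
\end{align*}
where $\rho_0<\frac12$. Since $d>D$, the moments of $f_w$ converge and $|\Pi f_w|\le C(\ep+\|w\|_X)\psi$. Since $d<D+1$, \eqref{GD} gives $|g(w)|\le C(\ep+\|w\|_X)|x|^{D+1}$. In the same way, $g:X\to X$ is Lipschitz with constant $C\rho_0^{D+1-d}$.

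Fix $\rho_0$ small, independently of $\ep$. Then $\mathcal S\circ g$ is a contraction. Its fixed point $w$ satisfies $\|w\|_X\le C\ep$, and it is axially symmetric by uniqueness. In $B_{\rho_0}$ we have $w=I_D(f_w-\Pi f_w)$. By \eqref{mom} and $J=I(VJ)$,
\begin{equation}\label{veq}
v=I\big(F(x,v)\one_{B_1}-\Pi f_w\big)\qquad\text{in } B_{\rho_0}.
\end{equation}

Define $S=U^p-F(x,v)\one_{B_1}+\Pi f_w$ and $u=IS$. Then $u=U-v$ in $B_{\rho_0}$. In $B_1\setminus\mathcal K$ we have $|v|\le C\ep|x|^{k-\gamma}$. We now fix $\ep$ so small that $|v|\le s_0U$ there and $|\Pi f_w|\le U^p$. Then $0\le S\le CU^p$ in $\R^n$, and
$$S=(U-v)^p\ \text{ in } B_1\setminus\mathcal K,\qquad S=(U-v_+)_+^p\ \text{ in }\mathcal K .$$
As $u>0$, it only remains to prove that $v\ge0$ in $\mathcal K$ near the origin.

\emph{Step 3. The sign of $v$.} By Lemma \ref{Jac} and \eqref{par}, there is a constant $K_1$ such that
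\begin{equation}\label{vlow}
v\ge\tfrac\ep4\,r^{-\gamma}|x|^k\qquad\text{in }\mathcal K\cap\{r\ge K_1|x|^{k/\kappa}\}.
\end{equation}
Let $x\in\mathcal K$ be small, with $r<\ell:=K_1|x|^{k/\kappa}$. Note that $\ell=o(|x|)$, since $k>\kappa$. On the set $\{y:2\ell<|y'|<3\ell,\ |y_n-z|<\ell\}$, inequality \eqref{vlow} gives $v\ge cU$, and hence $F\ge cU^p$. So this set contributes at least $c\ell^{-\beta}$ to the integral in \eqref{veq}.

Since $F\ge0$ in $\mathcal K$, the negative part of the source in \eqref{veq} is at most $C|y|^{k-\gamma-2\sg}\one_{B_1}+C\psi$. Its potential is bounded, because $k>\gamma$. Thus $v(x)\ge c\ell^{-\beta}-C>0$ for small $|x|$.
\end{proof}

\section{Precise Asymptotic Behavior along the Axis}

Let $u$ be given by Proposition \ref{exist}. It is continuous off the axis, but at this stage it could be singular on the axis. Set
$$\mu(z)=(\ep|z|^k)^{1/\kappa}=o(|z|),\qquad u_{z,\ell}(x)=\ell^\beta u(ze_n+\ell x).$$
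Each $u_{z,\ell}$ is the Riesz potential of a function between $0$ and $CU^p$. So these functions form a precompact family in $C_{loc}(\{r>0\})$. Suppose that $0<|z_j|\le\rho_1/2$ and $\ell_j/|z_j|\to0$. By \eqref{props} and dominated convergence, every limit $\bar u$ of $u_{z_j,\ell_j}$ satisfies
\begin{equation}\label{class}
\bar u=I(\bar u^p),\qquad0\le\bar u\le U\qquad\text{in }\{r>0\}.
\end{equation}

\begin{lemma}\label{comp}
Let $0\le u_1,u_2\le U$ satisfy $u_1\le I(u_1^p)$ and $u_2\ge I(u_2^p)$. If $u_1-u_2\le Cr^{-\tau}$, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
We have $(u_1-u_2)_+\le I\big(V(u_1-u_2)_+\big)$. By \eqref{contr}, $(u_1-u_2)_+\le Cq_\tau^jr^{-\tau}$ for all $j$.
\end{proof}

\begin{lemma}\label{prof}
As $z\to0$, $u_{z,\mu(z)}$ converges in $C_{loc}(\{r>0\})$ to a function $W(r)\not\equiv0$. Moreover, $W/U\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
By \eqref{props}, \eqref{par} and Lemma \ref{Jac}, every limit $W$ satisfies \eqref{class} and
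$$|U-W-r^{-\gamma}|\le Cr^{-\tau}.$$
By Lemma \ref{comp}, only one function has these properties. Hence the whole family converges, and $W$ depends only on $r$. For $0<a<1$ we have
$$a^\beta W(ar)-W(r)=(1-a^{-\kappa})r^{-\gamma}+O(r^{-\tau})\le Cr^{-\tau},$$
so $a^\beta W(ar)\le W(r)$ by Lemma \ref{comp}. Thus $W/U$ is nondecreasing. It tends to $1$ at infinity and is not identically $1$. Its limit $\theta$ at $r=0$ therefore lies in $[0,1)$. Letting $a\to0$ in the equation for $a^\beta W(a\,\cdot)$ gives $\theta=\theta^p$, so $\theta=0$.
\end{proof}

The next lemma carries this smallness all the way to the axis. For $A\ge2$, let
$$\mathcal A(z,\ell)=\{x:\ \ell\le r\le A\ell,\ |x_n-z|\le A\ell\}.$$

\begin{lemma}\label{prop}
There is $A\ge2$ with the following property. If $0<|z|\le\rho_1/4$, $0<\ell\le|z|/A^2$ and $u\le U/2$ on $\mathcal A(z,\ell)$, then $u\le U/2$ on $\mathcal A(z,\ell/2)$.
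\end{lemma}

\begin{proof}
Suppose that this fails for some $A_j\to\infty$, $z_j$ and $\ell_j$. Then $u>U/2$ at a point with $\ell_j/2\le r<\ell_j$, whose last coordinate $z_j'$ satisfies $|z_j'-z_j|\le A_j\ell_j/2$. A subsequence of $u_{z_j',\ell_j}$ converges to a solution $\bar u$ of \eqref{class}. This limit satisfies $\bar u\le U/2$ for $r\ge1$, and $\bar u\ge U/2$ at some point off the axis.

Since $\tau>\beta$, we have $\bar u-U/2\le Cr^{-\tau}$ everywhere. Lemma \ref{comp} with $u_2=U/2$ gives $\bar u\le U/2$. Then $\bar u=I(\bar u^p)\le2^{-p}U$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Write $u^z=u_{z,\mu(z)}$. By Lemma \ref{prof}, there is $\ell_0>0$ such that $u\le U/2$ on $\mathcal A(z,\ell_0\mu(z))$ for all small $z\ne0$. Iterating Lemma \ref{prop}, we get $u(x',z)\le U/2$ for $0<r\le2\ell_0\mu(z)$. Since $\mu'(z)\to0$, it follows that $u^z\le U/2$ in $B_{\ell_0}$ for all small $z\ne0$.

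We claim that $u^z$ is bounded near $0$, uniformly in $z$. Let $x_0\in B_{\ell_0/2}$ lie on the axis. For $\rho\le\ell_0/2$, put
$$\Theta(\rho)=\sup_{B_\rho(x_0)\cap\{r>0\}}u^z/U\le\tfrac12 .$$
Splitting the Riesz integral at $\partial B_\rho(x_0)$, we find $u^z\le\Theta(\rho)^pU+C\rho^{-\beta}$ in $B_{\rho/2}(x_0)$. With $q=(p+1)/2$ and $\rho$ small, this gives
$$\Theta(\rho^q)\le\Theta(\rho)^p+C\rho^{(q-1)\beta}.$$
Choose $\rho_2$ so small that $2^qC\rho_2^{(q-1)\beta}\le1-2^{q-p}$, and define $a>0$ by $\rho_2^a=\frac12$. If $\rho\le\rho_2$ and $\Theta(\rho)\le\rho^a$, then $\Theta(\rho^q)\le\rho^{aq}$. By induction and monotonicity, $\Theta(\rho)\le\rho^{a/q}$ for all $\rho\le\rho_2$. Hence $u^z\le Cr^{-\beta+a'}$ near $0$, with $a'=a/q$.

If $pa'<\beta$, then \eqref{pow} improves $a'$ to $pa'$ in a smaller ball. If $pa'>\beta$, then $(u^z)^p\le Cr^{-e}$ with $0\le e<2\sg$, and $u^z$ is bounded in a smaller ball. We may decrease $a'$ to avoid equality, so the claim follows after finitely many steps.

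Consequently, $u$ is locally bounded in a punctured ball about the origin. It is positive and solves $(-\Delta)^\sg u=u^p$ there, so it is smooth there by the standard bootstrap for Riesz potentials. By the claim, Lemma \ref{prof} and dominated convergence,
$$\mu(z)^\beta u(0,z)=u^z(0)\longrightarrow I(W^p)(0)\in(0,\infty)\qquad\text{as } z\to0 .$$
This is \eqref{rate}. Since $0<u\le CU$, we have $u\in\mathcal L_\sg(\R^n)$. By \eqref{props}, $u\le U$ where $\vr<\eta$, and $|u-U|\le C|x|^{k-\gamma}=o(U)$ in every cone $\{\vr\ge c\}$. A rescaling $u\mapsto\rho^\beta u(\rho\,\cdot)$ turns the punctured ball into $B_1\setminus\{0\}$ and preserves all these properties. \hfill$\square$

\end{document}
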